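# The Anderson–percolation representation of sprinkled graphs by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowles and Polzer attach independent finite graphs to the vertices of a large graph. They express the resulting spectrum, and the atoms of the density of states, through an energy-dependent Anderson model on a percolation subgraph. We derive this representation in full from one explicit congruence, using the min–max principle and weak convergence. The argument also gives an exact formula for the integrated density of states. We then give short proofs of their support theorem, their bounds on the integrated density of states, and their sparse expansion, the last with weaker hypotheses and a smaller error.

## 1. Introduction

### 1.1. The model

Let $G_N$ be finite, possibly random graphs with a deterministic number $n=n_N\to\infty$ of vertices, and let $o_N$ be a uniform vertex. Assume that $(G_N,o_N)$ converges in the Benjamini–Schramm sense to a locally finite rooted graph $(G,o)$. These graphs are the *cores*. We write $V$ for the vertex set of a core and $B$ for its adjacency operator. A subscript $N$ marks finite-volume objects.

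Each $x\in V$ receives a *decoration* $(T_x,\varphi_x)$. Here $T_x$ is the adjacency matrix of a graph on $m_x\ge0$ vertices, and $\varphi_x\in\{0,1\}^{m_x}$ marks the vertices to be joined to $x$. The decorations are i.i.d. and independent of the rooted core, and $\bar m:=\mathbb E m<\infty$. We omit the index $x$ for a generic decoration. Let $A$ be the adjacency operator of the resulting *sprinkled graph*. The *cell* of $x$ consists of $x$ and its attached vertices.

Each operator $X$ below acts on an orthogonal sum of finite-dimensional spaces, one for each cell. Let $\Pi_x$ be the projection onto the summand at $x$, and put
$$\mu_X(I)=\mathbb E\operatorname{tr}\big(\Pi_o\mathbf 1_I(X)\big).$$
In finite volume, $\mu_{X_N}(I)=n^{-1}\mathbb E\,\#(X_N,I)$, where $\#(X_N,I)$ is the number of eigenvalues in $I$.

Knowles and Polzer [KP] root the sprinkled graph by biasing its law by $(1+m_o)/(1+\bar m)$ and choosing a uniform vertex in the cell of $o$. Its density of states, the expected spectral measure at this root, is therefore
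$$\nu=\mu_A/(1+\bar m).$$

A *tuning fork* is an eigenvector of $A$ that vanishes on $V$. Let $\mathcal T$ be the set of their eigenvalues. Let $\nu_{\rm TF}$ be the limit of their contribution to the expected empirical eigenvalue measure of $A_N$; its existence is checked in §2.2. Set
$$\hat\nu=(1+\bar m)(\nu-\nu_{\rm TF}),\qquad \nu_0=\mu_B .$$

Let $S_x$ be the set of poles of the rational function $r_x(z)=\langle\varphi_x,(T_x-z)^{-1}\varphi_x\rangle$. For $\lambda\in\mathbb R$ let $V_\lambda=\{x\in V:\lambda\notin S_x\}$, and let $B_\lambda$ be the adjacency operator of the subgraph induced on $V_\lambda$. The *Anderson–percolation Hamiltonian* is
$$H_\lambda=B_\lambda-\operatorname{diag}\big(r_x(\lambda)\big)\quad\text{on }\ell^2(V_\lambda).$$
Let $\rho_\lambda$ be its expected spectral measure at the root, conditioned on the root lying in $V_\lambda$. Conditioning the root to lie in $V$ cancels the bias, so
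$$\mu_{H_\lambda}=q_\lambda\rho_\lambda,\qquad q_\lambda:=\mathbb P(\lambda\notin S).$$
The product is read as zero if $q_\lambda=0$.

### 1.2. The main theorem

Consider two conditions:

- **(BD)** Almost surely, the degrees of $G$ are bounded.
- **(BA)** The size $m$ is almost surely bounded by a constant.

**Theorem 1.** *Under (BD) or (BA), the following hold for every $\lambda\in\mathbb R$.*

(a) $\hat\nu(\{\lambda\})=q_\lambda\rho_\lambda(\{\lambda\})$.

(b) $\hat\nu(I)\ge q_\lambda\rho_\lambda(I)$ *for every interval $I$ with $\lambda\in\overline I$.*

(c) $\hat\nu((-\infty,\lambda])=q_\lambda\rho_\lambda((-\infty,\lambda])+\mathbb E\,|S\cap(-\infty,\lambda]|$.

*Under both (BD) and (BA), almost surely,*

(d) $\sigma(A)=\{\lambda\in\mathbb R:\lambda\in\sigma(H_\lambda)\}\cup\mathcal T$.

Parts (a), (b) and (d) are the Anderson–percolation representation [KP, Theorems 2.5 and 2.14], under the same hypotheses. Part (c) is not in [KP].

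### 1.3. Previous work and what is new

The only earlier proof I know is in [KP, §§4.2–4.5], where it passes through twelve auxiliary statements. It computes the rank of a block matrix, continues the eigenvalue branches of $H_\lambda$ through the poles in $\lambda$, and applies the intermediate value theorem to them. To pass to infinite volume it invokes the convergence of atoms for integer matrices (Lück approximation). Part (d) has a separate proof by Weyl sequences and a compactness estimate.

Here we fix $\lambda$ and complete the square. This gives
$$A-\lambda\ \text{(with the tuning forks removed)}\ =\ (1+L)^*\big((H_\lambda-\lambda)\oplus D\big)(1+L),$$
where $L$ is local, $L^2=0$, and $D$ consists of invertible blocks of size one or two. Then:

- (a) and (c) are Sylvester's law of inertia;
- (b) is Pythagoras' theorem;
- (d) says that a congruence preserves invertibility.

None of the steps listed in the first paragraph is needed. Sections 2 and 3 contain the whole proof, and no result of [KP] is used.

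Sections 4 and 5 are supplements. They reprove the support theorem, the bounds on the integrated density of states, and the sparse expansion [KP, Theorems 2.15, 2.16, 2.19, 2.20]. In the expansion, the remainder improves from $(\operatorname{Im}z)^{-7}$ to $(\operatorname{Im}z)^{-3}$, and two hypotheses are removed. We do not revisit the applications of the expansion, such as the large-degree asymptotics.

**Credit.** For identical decorations, the spectral map $z\mapsto z+r(z)$ and the removal of the non-cyclic part are due to Schenker and Aizenman [SA]. Computing inertia by block elimination goes back to Haynsworth [Ha]; see [BCCM, Appendix A] for singular blocks. Pairing a zero pivot at a leaf with its neighbour appears in the tree algorithm of Jacobs and Trevisan [JT]. Our passage to the limit combines the idea of Ostrowski's quantitative law of inertia [Os] with the standard device of discarding a small fraction of the coordinates.

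## 2. Preliminaries

### 2.1. Normalisation and self-adjointness

The finite sprinkled graph has $n^+=\sum_x(1+m_x)$ vertices. For random variables with $|U_N|\le n^+$, the $L^1$ law of large numbers gives
$$\Big|\mathbb E\frac{U_N}{n^+}-\frac{\mathbb E U_N}{n(1+\bar m)}\Big|\le\mathbb E\Big|1-\frac{n^+}{n(1+\bar m)}\Big|\to0. \tag{1}$$
Let $U_N$ count the vertices whose ball of radius $R$ has a given isomorphism type. Then $\mathbb EU_N/n$ is the expected number of such vertices in the cell of $o_N$. Conditionally on the rooted core, this expectation is a bounded function of the $R$-ball of the core. Hence the rooted graph of §1.1 is the Benjamini–Schramm limit of the finite sprinkled graphs.

We use one fact beyond textbook material. It is also used in [KP], and is needed just to define the measures in Theorem 1.

> The adjacency operator of a Benjamini–Schramm limit of uniformly rooted finite graphs is almost surely essentially self-adjoint on finitely supported vectors [Bo, Lemma 2.1 and Proposition 2.2].

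This applies to $B$, to $A$, and to $B_\lambda$ on the component of the root, which is all that $\rho_\lambda$ involves. Under (BD) or (BA), one of the two summands of $H_\lambda$ is bounded and the other is essentially self-adjoint. So $H_\lambda$ is essentially self-adjoint too. This is the only use of those conditions in (a)–(c).

### 2.2. Removing the tuning forks

Decompose $\varphi_x$ along the eigenspaces of $T_x$:
$$\varphi_x=\sum_{s\in S_x}c_{xs}e_{xs},\qquad T_xe_{xs}=se_{xs},\quad \|e_{xs}\|=1,\quad c_{xs}>0 .$$
Then
$$r_x(z)=\sum_{s\in S_x}\frac{c_{xs}^2}{s-z},\qquad \sum_{s\in S_x}c_{xs}^2=\|\varphi_x\|^2\le m_x .$$

Complete $(e_{xs})_s$ to an orthonormal eigenbasis of $T_x$. The added vectors are orthogonal to $\varphi_x$, so they are tuning forks. In this basis $A=\hat A\oplus A_{\rm TF}$, where $A_{\rm TF}$ is diagonal. The operator $\hat A$ acts on vectors $u=(f,w)$, with core coordinates $f_x$ and *leaf* coordinates $w_{xs}$, by
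$$(\hat Au)_x=(Bf)_x+\sum_{s\in S_x}c_{xs}w_{xs},\qquad(\hat Au)_{xs}=c_{xs}f_x+s\,w_{xs}.$$

Suppose $\hat Au=\lambda u$ and $f=0$. The second equation gives $w_{xs}=0$ for $s\neq\lambda$, and then the first gives $w=0$. So the tuning forks are exactly the eigenvectors of $A_{\rm TF}$. The measure $\mu_{A_{\rm TF}}$ is the same in every volume, so (1) gives $\nu_{\rm TF}=\mu_{A_{\rm TF}}/(1+\bar m)$, with convergence in total variation. Thus
$$\hat\nu=\mu_{\hat A},\qquad\sigma(A)=\sigma(\hat A)\cup\overline{\mathcal T}. \tag{2}$$

### 2.3. Weak convergence

**Lemma 2.** *We have $\mu_{X_N}\to\mu_X$ weakly for $X=B$ and $X=\hat A$, and under (BD) or (BA) for $X=H_\lambda$.*

*Proof.* The decorated cores converge locally in distribution. By Skorokhod's theorem, couple them so that almost surely, for each $R$, the decorated $R$-balls about $o_N$ and $o$ agree for large $N$.

Let $\eta=\operatorname{Im}z>0$ and $\varepsilon>0$, and let $v$ be a coordinate in the root cell. Essential self-adjointness gives a finitely supported $u$ with $\|(X-z)u-\delta_v\|<\varepsilon$. For large $N$ the same inequality holds for $X_N$. So both $(X-z)^{-1}_{vv}$ and $(X_N-z)^{-1}_{vv}$ lie within $\varepsilon/\eta$ of $u_v$.

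Hence $\operatorname{tr}\big(\Pi_{o_N}(X_N-z)^{-1}\big)$ converges almost surely to its infinite-volume counterpart. It is bounded by $(1+m_{o_N})/\eta$, whose law is fixed and has finite mean, so the expectations converge. These expectations are the Stieltjes transforms of $\mu_{X_N}$ and $\mu_X$, and all these measures have the same total mass. ∎

## 3. Proof of Theorem 1

### 3.1. Completing the square

Fix $\lambda\in\mathbb R$ and any decorated core, finite or infinite. Put $W=V\setminus V_\lambda$. Split a core vector as $f=f'+f''$, with $f'$ supported on $V_\lambda$ and $f''$ on $W$. The matrix
$$M=B-\lambda-\operatorname{diag}\Big(\sum_{s\in S_x\setminus\{\lambda\}}\frac{c_{xs}^2}{s-\lambda}\Big)_{x\in V}$$
has compression $H_\lambda-\lambda$ to $V_\lambda$.

For $u=(f,w)$, define $Lu$ to vanish on the core and to have leaf coordinates
$$(Lu)_{xs}=\frac{c_{xs}f_x}{s-\lambda}\quad(s\ne\lambda),\qquad (Lu)_{x\lambda}=\frac{\big(M(f'+\tfrac12f'')\big)_x}{c_{x\lambda}}\quad(x\in W).$$
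Since $Lu$ depends only on $f$, we have $L^2=0$. So $1+L$ and $1-L$ are mutually inverse.

On the coordinates outside $V_\lambda$, let $D$ be the direct sum of the following blocks:

- the number $s-\lambda$, on each leaf $xs$ with $s\ne\lambda$;
- the matrix $\begin{pmatrix}0&c_{x\lambda}\\c_{x\lambda}&0\end{pmatrix}$, on each pair $\{x,x\lambda\}$ with $x\in W$.

Every block is invertible. In the cell of $x$, the matrix $D$ has exactly $|S_x\cap(-\infty,\lambda]|$ negative eigenvalues.

**Lemma 3.** *On finitely supported vectors,*
$$\hat A-\lambda=(1+L)^*\big((H_\lambda-\lambda)\oplus D\big)(1+L). \tag{3}$$

*Proof.* All the matrices have finitely many nonzero entries in each row and column, and both sides are real symmetric. It suffices to compare their quadratic forms at a real, finitely supported $u=(f,w)$. Write $(1+L)u=(f,v)$. Then
$$\begin{aligned}
\langle u,(\hat A-\lambda)u\rangle
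&=\langle f,(B-\lambda)f\rangle+\sum_{x,s}\big[(s-\lambda)w_{xs}^2+2c_{xs}f_xw_{xs}\big]\\
&=\langle f,Mf\rangle+\sum_{x,\,s\ne\lambda}(s-\lambda)v_{xs}^2+2\sum_{x\in W}c_{x\lambda}f_xw_{x\lambda}\\
&=\langle f',Mf'\rangle+\sum_{x,\,s\ne\lambda}(s-\lambda)v_{xs}^2+2\sum_{x\in W}c_{x\lambda}f_xv_{x\lambda}.
\end{aligned}$$
The second line completes the squares. The third uses $\langle f,Mf\rangle=\langle f',Mf'\rangle+2\langle f'',M(f'+\frac12f'')\rangle$. The last expression is the form of $(H_\lambda-\lambda)\oplus D$ at $(f,v)$. ∎

We record two properties of $L$. First, $L^*$ kills vectors supported on the core. So for $f$ finitely supported in $V_\lambda$ and extended by zero, (3) gives
$$(\hat A-\lambda)(f-Lf)=(H_\lambda-\lambda)f. \tag{4}$$

Second, call $y\in V$ *$K$-good* if every $x\in V$ within distance one of $y$ has core degree at most $K$ and $m_x\le K$. Otherwise call $y$ *$K$-bad*. There is a constant $C=C(K,\lambda)$ such that
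$$\|(1\pm L)u\|\le C\|u\|\quad\text{whenever $u$ vanishes at all $K$-bad core vertices.} \tag{5}$$
Indeed, the entry $L_{xs,y}$ vanishes unless $x$ is within distance one of $y$. The submatrix of good columns therefore has at most $K+1$ nonzero entries per row and $K(K+1)$ per column. These entries are uniformly bounded, because only finitely many decorations have $m\le K$.

### 3.2. The spectrum: part (d)

If the degrees and the $m_x$ are bounded, then all vertices are $K$-good for some $K$. Thus $1\pm L$ are bounded and mutually inverse. The operator $D$ has only finitely many distinct blocks, so it is bounded with bounded inverse. By (3),
$$\lambda\in\sigma(\hat A)\iff\lambda\in\sigma(H_\lambda). \tag{6}$$
This statement is deterministic and holds for all $\lambda$. Since $\mathcal T$ is finite, (2) gives (d).

### 3.3. Inertia: parts (a) and (c)

Put $X=\hat A-\lambda$ and $Y=(H_\lambda-\lambda)\oplus D$. The measure $\mu_D$ is the same in every volume. So Lemma 2 gives $\mu_{X_N}\to\mu_X$ and $\mu_{Y_N}\to\mu_Y$ weakly.

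Fix $\varepsilon>0$ and $K$, and let $b_N$ be the number of $K$-bad vertices of $G_N$. In the spectral subspace of $Y_N$ for $(-\infty,-\varepsilon)$, take the vectors $u$ that vanish at these vertices. They form a space of dimension at least $\#(Y_N,(-\infty,-\varepsilon))-b_N$. By (3) and (5), the vectors $\tilde u=(1-L)u$ satisfy
$$\langle\tilde u,X_N\tilde u\rangle=\langle u,Y_Nu\rangle\le-\varepsilon\|u\|^2\le-\varepsilon C^{-2}\|\tilde u\|^2 .$$
Since $1-L$ is injective, the min–max principle gives
$$\#\big(X_N,(-\infty,-\varepsilon C^{-2}]\big)\ge\#\big(Y_N,(-\infty,-\varepsilon)\big)-b_N .$$

Divide by $n$, take expectations and let $N\to\infty$. The half-line on the left is closed, the one on the right is open, and being $K$-bad is a local property. The portmanteau theorem therefore yields
$$\mu_X((-\infty,0))\ge\mu_X((-\infty,-\varepsilon C^{-2}])\ge\mu_Y((-\infty,-\varepsilon))-\mathbb P(o\text{ is $K$-bad}).$$
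Letting $\varepsilon\to0$ and $K\to\infty$ gives $\mu_X((-\infty,0))\ge\mu_Y((-\infty,0))$.

Exchanging $X$ and $Y$, and using $1+L$, gives the reverse inequality. The same argument applies to $-X$ and $-Y$. So $\mu_X$ and $\mu_Y$ give equal mass to $(-\infty,0)$, and equal mass to $(0,\infty)$. Both have total mass $1+\mathbb E|S|$, so they also give equal mass to $\{0\}$.

Finally, $\mu_D(\{0\})=0$ and $\mu_D((-\infty,0))=\mathbb E|S\cap(-\infty,\lambda]|$. This proves (a) and (c).

### 3.4. Pythagoras: part (b)

Work first in finite volume. Let $I=[t-\delta,t+\delta]$ contain $\lambda$. For $f$ in the spectral subspace of $H_\lambda$ for $I$, put $u=f-Lf$. By (4),
$$(\hat A-t)u=(H_\lambda-t)f-(\lambda-t)Lf .$$
The first term is supported on the core and the second on the leaves. Hence
$$\|(\hat A-t)u\|^2=\|(H_\lambda-t)f\|^2+(\lambda-t)^2\|Lf\|^2\le\delta^2\big(\|f\|^2+\|Lf\|^2\big)=\delta^2\|u\|^2 .$$
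The min–max principle for $(\hat A-t)^2$ gives $\#(\hat A,I)\ge\#(H_\lambda,I)$.

By Lemma 2, $\hat\nu(I)\ge q_\lambda\rho_\lambda(I)$ whenever the endpoints of $I$ are not atoms of either measure. Decreasing intersections extend this to all compact intervals containing $\lambda$. Increasing unions then extend it to all intervals containing $\lambda$. If $\lambda\in\overline I\setminus I$, apply the inequality to $I\cup\{\lambda\}$ and subtract (a).

This completes the proof of Theorem 1. ∎

## 4. The support and the integrated density of states

From now on neither (BD) nor (BA) is assumed.

**Theorem 4** ([KP, Theorem 2.15]). *Let $G$ be deterministic, infinite and vertex transitive, with $\operatorname{supp}\nu_0=[-\beta,\beta]$. Put*
$$\Lambda=\{\lambda\in\mathbb R:\mathbb P(\lambda+r(\lambda)\in[-\beta,\beta])>0\}.$$
*Then almost surely $\sigma(A)=\operatorname{supp}\nu=\overline{\Lambda\cup\mathcal T}$.*

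*Proof.* As in [KP], we adapt the argument of Kunz and Souillard [KS]. By transitivity, $\sigma(B)=[-\beta,\beta]$. Call a decoration *possible* if it has positive probability. Almost surely only possible decorations occur, and by independence each of them fills balls of every radius. On this event $\mathcal T$ is deterministic, and we show that $\sigma(\hat A)=\overline\Lambda$.

Let $\lambda\in\Lambda$, so that $\lambda+r(\lambda)\in\sigma(B)$ for some possible decoration. Given $\varepsilon>0$, choose a finitely supported unit vector $f$ with $\|(B-\lambda-r(\lambda))f\|<\varepsilon$. Move it by an automorphism into a ball filled with that decoration. By (4), $\|(\hat A-\lambda)(f-Lf)\|<\varepsilon$, while $\|f-Lf\|\ge1$. So $\lambda\in\sigma(\hat A)$.

Conversely, let $I=(t-\delta,t+\delta)$ be disjoint from $\Lambda$, and let $u$ be finitely supported. Outside a large ball, replace all decorations by one fixed possible decoration. This does not change $\|(\hat A-t)u\|$, and now only finitely many distinct decorations occur. For $\lambda\in I$ we then have
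$$\inf_{x\in V_\lambda}|\lambda+r_x(\lambda)|>\beta\ge\|B_\lambda\|,$$
so $H_\lambda-\lambda$ is invertible. By (6), the modified $\hat A$ has no spectrum in $I$. Hence $\|(\hat A-t)u\|\ge\delta\|u\|$, also for the original $\hat A$. Essential self-adjointness gives $t\notin\sigma(\hat A)$.

By (2), $\sigma(A)=\overline{\Lambda\cup\mathcal T}$ almost surely. Finally, for open $I$, we have $\nu(I)=0$ if and only if $\mathbf 1_I(A)\Pi_o=0$ almost surely. By transitivity this is equivalent to $\mathbf 1_I(A)=0$ almost surely. So $\operatorname{supp}\nu=\sigma(A)$. ∎

Let $p=\mathbb P(m>0)$. Let $Z$ be the set of zeros of $r$, with $Z=\emptyset$ if $r\equiv0$. If $r\not\equiv0$, then $r$ is positive before its first pole and negative after its last, and it increases from $-\infty$ to $+\infty$ between consecutive poles. Thus $r$ has $|S|-1$ zeros, which interlace the poles. In all cases,
$$|S\cap(-\infty,\lambda]|=|Z\cap(-\infty,\lambda]|+\mathbf 1_{\{r(\lambda)<0\}}\qquad(\lambda\notin S). \tag{7}$$

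**Theorem 5** ([KP, Theorem 2.16]). *For every $I=(-\infty,\lambda]$,*
$$0\le\hat\nu(I)-\nu_0(I)-\mathbb E|Z\cap I|\le p .$$
*Consequently the middle expression has absolute value at most $p$ for $I=(a,b]$.*

*Proof.* Work in finite volume, with $\lambda$ outside the countable set of possible poles. Then $V_\lambda=V$. By (3) and Sylvester's law,
$$\#(\hat A,I)=\#(H_\lambda,I)+\sum_x|S_x\cap I| .$$
Let $k_\pm$ count the $x$ with $\pm r_x(\lambda)>0$. By min–max, $-k_-\le\#(H_\lambda,I)-\#(B,I)\le k_+$. With (7), this gives
$$0\le\#(\hat A,I)-\#(B,I)-\sum_x|Z_x\cap I|\le k_++k_-\le|\{x:m_x>0\}| .$$
Divide by $n$ and take expectations. Lemma 2 gives the claim for all but countably many $\lambda$, and right continuity gives the rest. ∎

## 5. The sparse expansion

Let $p>0$. Let $P_1$ be the law of a decoration conditioned on $m>0$, and let $\kappa$ be the mean of $m$ under $P_1$. For $\theta\in[0,1]$, let $\hat\nu_\theta$ be the measure obtained when each vertex receives a $P_1$-decoration with probability $\theta$, and none otherwise. Thus $\hat\nu_p=\hat\nu$. Put
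$$\Delta_\theta(z)=\int\frac{(\hat\nu_\theta-\nu_0)(dt)}{t-z},\qquad g(z)=\langle\delta_o,(B-z)^{-1}\delta_o\rangle .$$
Draw $(S,r)$ from $P_1$, independently of everything else. For holomorphic $\gamma:\mathbb C^+\to\mathbb C^+$ define
$$\Phi(\gamma)=\sum_{s\in S}\frac1{s-z}+\frac{(\gamma r)'}{1-\gamma r}.$$
Set $h=\mathbb E\,\Phi(g)$, and extend it by $h(\bar z)=\overline{h(z)}$.

As in [KP], fix a smooth even cutoff $\psi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, with $|\psi|\le1$ and $|\psi'|\le2.1$. For a test function $f$, write $\|f\|_{C^k}=\sum_{j\le k}\|f^{(j)}\|_\infty$ and
$$f_k(t+i\eta)=\psi(\eta)\sum_{j=0}^k\frac{(i\eta)^j}{j!}f^{(j)}(t).$$

**Theorem 6.**

(i) *For $\eta=\operatorname{Im}z>0$,*
$$|h(z)|\le\kappa\eta^{-1},\qquad|\Delta_p(z)-p\,h(z)|\le8\pi\kappa\,p^2\eta^{-3}.$$

(ii) *The functional $\phi(f)=\frac1\pi\int_{\mathbb C}h\,\bar\partial f_1$ on $C_c^2(\mathbb R)$ is well defined and independent of $\psi$. It satisfies $|\phi(f)|\le\kappa\|f'\|_{L^1}$, so it extends to a distribution of order at most one. For $f\in C_c^4(a,b)$,*
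$$|(\hat\nu-\nu_0-p\phi)(f)|\le26\,\kappa\,p^2(b-a)\|f\|_{C^4}.$$

This implies [KP, Theorems 2.19 and 2.20]. Those results also assume $\mathbb Em^2<\infty$ and a lower bound on $\operatorname{Im}r$. Their remainders involve $\eta^{-7}$ (for $\eta<1$) and $\|f\|_{C^8}$, with larger constants and a factor $(1-p)^{-1}$. We keep their interpolation in $\theta$ and their use of the Helffer–Sjöstrand formula. Their estimate of the second derivative in $\theta$ is replaced by a comparison of two phases, in the spirit of Krein's spectral shift function.

*Proof of (i).* Steps 1 and 2 take place in finite volume.

*Step 1: the first derivative.* Let $\gamma$ be the diagonal resolvent entry of $\hat A$ at an undecorated vertex. By the Schur determinant formula, decorating that vertex multiplies $\det(\hat A-z)$ by $(1-\gamma r)\prod_{s\in S}(s-z)$. Taking the logarithmic derivative shows that $\operatorname{tr}(\hat A-z)^{-1}$ increases by $\Phi(\gamma)$. Differentiating the product measure in $\theta$ therefore gives
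$$\partial_\theta\Delta_\theta=\mathbb E\,\Phi(g_\theta). \tag{8}$$
Here $g_\theta$ is the diagonal resolvent entry at $o$ when $o$ is undecorated and all other vertices are decorated with density $\theta$.

If $r\equiv0$ then $\Phi=0$, so we may restrict to $r\not\equiv0$. Then $r(z)\prod_{s\in S}(s-z)=\|\varphi\|^2\prod_{t\in Z}(t-z)$, and hence
$$\Phi(\gamma)=\sum_{t\in Z}\frac1{t-z}-\big(\log(\gamma-1/r)\big)'. \tag{9}$$
The function $\omega=\gamma-1/r$ maps $\mathbb C^+$ to itself, and $\operatorname{Im}\omega\ge\operatorname{Im}\gamma$. The Schwarz–Pick lemma gives $|\omega'|\le\operatorname{Im}\omega/\eta\le|\omega|/\eta$. Since $|Z|\le m-1$,
$$|\Phi(\gamma)|\le m/\eta. \tag{10}$$

*Step 2: comparing phases.* Let $R=(B-z)^{-1}$, and let $Q$ be the core–leaf block of $\hat A$. By block inversion, the core block of $(\hat A-z)^{-1}$ is $R+RQ\Gamma Q^*R$, where $\Gamma$ is its leaf block. We have $\|\Gamma\|\le\eta^{-1}$ and $\|Q^*f\|^2\le\sum_ym_y|f_y|^2$. Since $R$ is a symmetric matrix,
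$$|g_\theta-g|\le\eta^{-1}\sum_ym_y|R_{yo}|^2 .$$
Now $R$ is independent of the decorations, and $\sum_y|R_{yo}|^2=\eta^{-1}\operatorname{Im}g$. Conditioning on the rooted core gives
$$\mathbb E\,\frac{|g_\theta-g|}{\operatorname{Im}g}\le\kappa\theta\eta^{-2}.$$

For $\omega,\tilde\omega\in\mathbb C^+$ we have $|\arg\tilde\omega-\arg\omega|\le\pi|\tilde\omega-\omega|/|\omega|$. Indeed, this is trivial if $|\tilde\omega-\omega|/|\omega|\ge1$, and otherwise the left side is at most the arcsine of that ratio. So the holomorphic function
$$\ell=\log(g_\theta-1/r)-\log(g-1/r)$$
satisfies $\mathbb E|\operatorname{Im}\ell(z)|\le\pi\kappa\theta\eta^{-2}$. The Taylor series of $\ell$ at $z$ gives
$$\ell'(z)=\frac{2i}{\pi\eta}\int_0^{2\pi}\operatorname{Im}\ell\big(z+\tfrac\eta2e^{i\alpha}\big)\,e^{-i\alpha}\,d\alpha .$$
Points on this circle have imaginary part at least $\eta/2$, so $\mathbb E|\ell'(z)|\le16\pi\kappa\theta\eta^{-3}$.

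By (9), $\Phi(g_\theta)-\Phi(g)=-\ell'$. Integrating (8), and using (10) for the first two bounds, we get
$$|h|\le\kappa\eta^{-1},\qquad|\Delta_\theta|\le\kappa\theta\eta^{-1},\qquad|\Delta_\theta-\theta h|\le8\pi\kappa\theta^2\eta^{-3}. \tag{11}$$

*Step 3: the limit.* Lemma 2 gives convergence of $\Delta_\theta$. In the coupling from its proof, almost surely $g_N\to g$ at every point of $\mathbb C^+$. Vitali's theorem gives $g_N'\to g'$. By (10) and dominated convergence, $h_N\to h$. So (11) holds in infinite volume, which proves (i).

*Proof of (ii).* For $k\ge1$ and $f\in C_c^{k+1}(\mathbb R)$,
$$2\bar\partial f_k=\psi(\eta)\frac{(i\eta)^k}{k!}f^{(k+1)}(t)+i\psi'(\eta)\sum_{j=0}^k\frac{(i\eta)^j}{j!}f^{(j)}(t). \tag{12}$$
This function is compactly supported and is $O(|\eta|)$. The Cauchy–Pompeiu formula and Fubini's theorem give the Helffer–Sjöstrand identity
$$(\hat\nu_\theta-\nu_0)(f)=\frac1\pi\int_{\mathbb C}\Delta_\theta\,\bar\partial f_k .$$
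The bounds (11) extend to the lower half-plane by conjugation. By dominated convergence,
$$\frac1\pi\int_{\mathbb C}h\,\bar\partial f_k=\lim_{\theta\downarrow0}\frac{(\hat\nu_\theta-\nu_0)(f)}\theta .$$
So the left side depends on neither $\psi$ nor $k$, and it equals $\phi(f)$.

By Theorem 5 and $|Z|\le m-1$, the distribution function of $\hat\nu_\theta-\nu_0$ takes values in $[0,\kappa\theta]$. Integration by parts gives $|\phi(f)|\le\kappa\|f'\|_{L^1}$.

Finally, take $k=3$ and $f\in C_c^4(a,b)$. Since $\int_{1/2\le|\eta|\le1}|\eta|^{-3}d\eta=3$, formulas (11) and (12) give
$$|(\hat\nu-\nu_0-p\phi)(f)|\le8\kappa p^2\int_{\mathbb C}\frac{|\bar\partial f_3|}{|\eta|^3}\le4\kappa p^2(b-a)\Big(\tfrac13\|f^{(4)}\|_\infty+6.3\,\|f\|_{C^3}\Big).$$
This is at most $26\kappa p^2(b-a)\|f\|_{C^4}$. ∎

## References

[BCCM] G. Berkolaiko, Y. Canzani, G. Cox and J. L. Marzuola, *A local test for global extrema in the dispersion relation of a periodic graph*, arXiv:2004.12931.

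[Bo] C. Bordenave, *Spectrum of random graphs*, lecture notes (2016); in *Advanced Topics in Random Matrices*, Panoramas et Synthèses 53, Société Mathématique de France.

[Ha] E. V. Haynsworth, *Determination of the inertia of a partitioned Hermitian matrix*, Linear Algebra Appl. 1 (1968), 73–81.

[JT] D. P. Jacobs and V. Trevisan, *Locating the eigenvalues of trees*, Linear Algebra Appl. 434 (2011), 81–88.

[KP] A. Knowles and S. Polzer, *Density of states of randomly sprinkled graphs*, arXiv:2609.17348 (2026).

[KS] H. Kunz and B. Souillard, *Sur le spectre des opérateurs aux différences finies aléatoires*, Comm. Math. Phys. 78 (1980), 201–246.

[Os] A. M. Ostrowski, *A quantitative formulation of Sylvester's law of inertia*, Proc. Natl. Acad. Sci. USA 45 (1959), 740–744.

[SA] J. H. Schenker and M. Aizenman, *The creation of spectral gaps by graph decoration*, Lett. Math. Phys. 53 (2000), 253–262.
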